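\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Cogc}{\mathsf{Cogc}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Eq}{\mathcal{E}q}
\newcommand{\Fib}{\mathcal{F}ib}
\newcommand{\Tc}{\overline{T^c}}
\newcommand{\Tr}{\overline{T}}
\newcommand{\ai}{\mathrm{A}_\infty}
\newcommand{\ts}{\otimes}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\an}[1]{\langle #1\rangle}

\title{\bf Cocomplete coalgebras as a model category\\ over an arbitrary base}
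\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lef\`evre-Hasegawa proved that, over a semisimple base, the cocomplete dg coalgebras form a model category, Quillen equivalent to that of dg algebras, whose fibrant objects are the $\ai$-algebras. We remove the semisimplicity hypothesis and assume no flatness in its place. In particular, the theorem holds over every commutative ring, with the same weak equivalences and the same fibrant objects, when the fibrations of algebras are taken to be the degreewise split surjections. We describe all the fibrations of coalgebras and prove right properness. We then show that the splitting condition can be omitted if and only if the ring is absolutely flat. In particular, it cannot be omitted over $\Z$. Finally, we extend the equivalence to unital algebras and curved coalgebras.
\end{abstract}

\section*{Introduction}

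\noindent{\bf The semisimple case}\medskip

\noindent Let $\Alg$ be the category of unbounded non-unital dg algebras and $\Cogc$ that of cocomplete (or conilpotent) dg coalgebras. The cobar construction $\Omega:\Cogc\to\Alg$ is left adjoint to the bar construction $B$. Write $\Eq$ for the class of morphisms which $\Omega$ sends to quasi-isomorphisms. The main theorem of K.~Lef\`evre-Hasegawa's thesis \cite[1.3.1.2]{LH}, which builds on V.~Hinich's work \cite{Hin01}, concerns a semisimple monoidal base category. It makes $\Cogc$ a model category with weak equivalences $\Eq$, identifies the fibrant objects with the $\ai$-algebras, and shows that $(\Omega,B)$ is a Quillen equivalence.

The theorem has since been extended to curved coalgebras \cite{Pos,LG}, to other operads \cite{Val,LGRL} and to dg categories \cite{HL}. All these extensions are over a field.

\medskip\noindent{\bf Earlier work over rings}\medskip

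\noindent Over a commutative ring, it is classical that $\Omega BA\to A$ is a resolution \cite{HMS}. A.~Canonaco, M.~Ornaghi and P.~Stellari \cite{COS} show that dg algebras and $\ai$-algebras have equivalent $\infty$-categorical localizations. J.~Kelly \cite{Kel} obtains bar--cobar equivalences of $\infty$-categories over exact categories, the coalgebras forming a relative category. K.~Hess, M.~K\k{e}dziorek, E.~Riehl and B.~Shipley \cite{HKRS} construct model structures on dg coalgebras over a ring, with weak equivalences detected on the underlying complexes rather than by $\Omega$.

J.~Holstein and A.~Lazarev \cite[Introduction]{HL} point out that constructing Koszul duality as a Quillen equivalence over $\Z$, already for algebras, runs into the problem of non-flat coalgebras. This is the problem we address.

\medskip\noindent{\bf Results}\medskip

\noindent Call a morphism \emph{split} if it has a one-sided inverse as a graded morphism. We prove the following.

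\smallskip\noindent(Theorem \ref{thm:h}) {\it Over any monoidal Grothendieck category whose tensor product preserves colimits in each variable, Lef\`evre-Hasegawa's theorem holds with chain homotopy equivalences in place of quasi-isomorphisms, and with split monomorphisms and epimorphisms in place of arbitrary ones.}

\smallskip\noindent(Theorem \ref{thm:m}) {\it If the base has a projective generator, for example over any commutative ring, then $\Cogc$ is a right proper model category with weak equivalences $\Eq$ and with the $\ai$-algebras as fibrant objects. The pair $(\Omega,B)$ is a Quillen equivalence when $\Alg$ is given the quasi-isomorphisms and the split epimorphisms.}

\smallskip\noindent Over a semisimple base, both statements specialize to \cite[1.3.1.2]{LH}. Over a ring, one would like to use instead the projective structure on $\Alg$, in which all surjections are fibrations. We determine when this is possible.

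\smallskip\noindent(Theorem \ref{thm:proj}) {\it Over a commutative ring $k$, there is a model structure on $\Cogc$ with weak equivalences $\Eq$ making $(\Omega,B)$ a Quillen equivalence with the projective structure if and only if $k$ is absolutely flat.}

\smallskip\noindent Changing the weak equivalences does not help, as long as the bar construction of the free algebra on two generators remains cofibrant. Over $\Z$, the obstruction is already visible on the coalgebra $\Z/2\oplus\Z$ with zero differential and zero comultiplication: it has no degreewise projective resolution in $\Eq$.

\medskip\noindent{\bf Plan of the paper}\medskip

\noindent Section \ref{sec:not} fixes the notation. Section \ref{sec:main} proves the two positive theorems. The filtration arguments of \cite{Hin01,LH} are not available, because without flatness the kernels of the iterated comultiplications need not be subcoalgebras. We replace them by a filtration on spaces of morphisms and by a direct computation of the cobar construction of a fibration (Lemma \ref{lem:key}). We keep from \cite{Hin01,LH} the construction of factorizations by base change, and we pass from the first theorem to the second by M.~Cole's method of mixing \cite{Cole}. Section \ref{sec:proj} treats the projective structure. Section \ref{sec:unit} treats unital algebras, including dg categories with a fixed set of objects. We do not treat dg categories up to quasi-equivalence.

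\section{Recollections and notation}\label{sec:not}

\subsection{Differential graded objects}

Throughout, $\sC$ is a Grothendieck abelian category with a monoidal structure $(\ts,e)$ such that $\ts$ preserves colimits in each variable. We assume neither that $\ts$ is exact nor that it is symmetric. Examples are modules over a commutative ring, bimodules over a ring, sheaves of modules, and the base categories of \cite{LH}.

Complexes are $\Z$-graded, with differentials of degree $+1$. We write $S$ for the suspension and $\Hom$ for graded morphisms, with differential $\partial$, and we use the Koszul sign rule. A morphism into a direct sum is determined by its components, since filtered colimits are exact.

A \emph{chain equivalence} is a morphism which is a homotopy equivalence of the underlying complexes. A split short exact sequence of complexes gives a triangle in the homotopy category. Thus a split monomorphism (resp.\ epimorphism) is a chain equivalence if and only if its cokernel (resp.\ kernel) is contractible.

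\subsection{Algebras and coalgebras}

Until Section \ref{sec:unit}, algebras have no unit and coalgebras no counit. We write $\Tr V$ and $\Tc V$ for the reduced tensor algebra and coalgebra. Let $\Delta^{(n)}:C\to C^{\ts n}$ be the iterated comultiplication, with $\Delta^{(1)}=1$. The coalgebra $C$ is \emph{cocomplete} if it is the union of the $\ker\Delta^{(n)}$. Equivalently, the $\Delta^{(n)}$ are the components of a morphism $C\to\Tc C$.

Cocomplete coalgebras are therefore the coalgebras over the comonad $\Tc$. Their colimits are computed on underlying objects. The category $\Cogc$ is built from graded objects by inserters and equifiers of accessible functors, so it is locally presentable \cite[2.72, 2.76]{AR}. So is $\Alg$.

Morphisms $\Omega C\to A$ and morphisms $C\to BA$ both correspond to \emph{twisting cochains}, that is, to elements $\tau\in\Hom^1(C,A)$ with $\partial\tau+\tau*\tau=0$, where $*$ is convolution. The unit $\eta:C\to B\Omega C$ is a split monomorphism. An $\ai$-structure on $A$ is a coalgebra differential on $\Tc SA$, and the resulting object of $\Cogc$ is again written $BA$.

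For a cocomplete graded coalgebra $C$ and a graded object $M$, put
\[
F^n=F^n\Hom(C,M)=\{\varphi\Delta^{(n)}\mid \varphi\in\Hom(C^{\ts n},M)\},\qquad n\ge1 .
\]

\begin{lemma}\label{lem:filt}\hfill
\begin{itemize}
\item[a.] The $F^n$ form a decreasing filtration of $F^1=\Hom(C,M)$. It is preserved by postcomposition with graded morphisms, and by precomposition with coalgebra morphisms and with coderivations of $C$. If $u_i\in F^{n_i}$, then $(u_1\ts\dots\ts u_r)\Delta^{(r)}\in F^{n_1+\dots+n_r}$.
\item[b.] In each degree, the filtration is separated and complete.
\end{itemize}
\end{lemma}

\begin{proof}
Part {\it a} follows from coassociativity and the definitions. An element of $\bigcap F^n$ vanishes on every $\ker\Delta^{(n)}$, so it is zero. Given elements $\varphi_m\Delta^{(m)}$, $m\geq 1$, of the same degree, define their sum by composing $C\to\Tc C$ with $(\varphi_m)$. The part of this sum with $m\ge n$ is the composite
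\[
C\xrightarrow{\Delta^{(n)}}C\ts C^{\ts n-1}\longrightarrow \Tc C\ts C^{\ts n-1}=\bigoplus_{m\ge n}C^{\ts m}\xrightarrow{(\varphi_m)}M ,
\]
so it lies in $F^n$.
\end{proof}

\subsection{The Hurewicz structure on $\Alg$}

We use the following theorem, formulated in \cite{HKRS} and proved in \cite[Corollary 2.7]{GKR}.

\begin{theorem}\label{thm:gkr}
Let $\mathsf M$ be a locally presentable model category with accessible functorial factorizations, for instance a combinatorial one. Let $U:\mathsf N\to\mathsf M$ be a functor, with $\mathsf N$ locally presentable.
\begin{itemize}
\item[a.] Suppose that $U$ is a right adjoint, and that it sends to a weak equivalence every morphism with the left lifting property against the preimages of fibrations. Then the preimages of fibrations and of weak equivalences define a model structure on $\mathsf N$.
\item[b.] Suppose that $U$ is a left adjoint, and that it sends to a weak equivalence every morphism with the right lifting property against the preimages of cofibrations. Then the preimages of cofibrations and of weak equivalences define a model structure on $\mathsf N$.
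\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:algfact}
Every morphism $A_0\to A_1$ of $\Alg$ factors as a split monomorphism $A_0\to A$ followed by a split epimorphism $A\to A_1$. Either factor can be required to be a chain equivalence.
\end{lemma}

\begin{proof}
For the first factor, take $A=A_0\times_{A_1}(A_1\ts_\Z\Lambda)$, where $\Lambda$ is the ring of normalized cochains on the $1$-simplex. For the second, take $A=A_0[\xi]\times A_1$. Here $A_0[\xi]=A_0\ts_\Z\Z[\xi]/(\xi^2)$, with $|\xi|=-1$ and $d\xi=1$, is contractible.
\end{proof}

Complexes over $\sC$ form a model category with the chain equivalences, split monomorphisms and split epimorphisms \cite{CH}. Mapping cylinders and cocylinders give accessible factorizations. A morphism of algebras with the left lifting property against split epimorphisms is a retract of a chain equivalence, by Lemma \ref{lem:algfact}. So Theorem \ref{thm:gkr}.{\it a} gives a model structure on $\Alg$ with the chain equivalences as weak equivalences and the split epimorphisms as fibrations. We call it the \emph{Hurewicz structure} (see \cite{HKRS} for the case of a ring).

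\section{$\Cogc$ as a model category}\label{sec:main}

\subsection{The main theorem}

For a cocomplete graded coalgebra $D$ and a graded object $V$, let $D\an V$ be the product of $D$ and $\Tc V$ in cocomplete graded coalgebras. We consider the following classes of morphisms of $\Cogc$:
\begin{itemize}
\item[-] the class $\Eq_h$ of those $f$ for which $\Omega f$ is a chain equivalence;
\item[-] the class $\Eq$ of those $f$ for which $\Omega f$ is a quasi-isomorphism;
\item[-] the class $\Fib$ of \emph{cofree extensions}: those $E\to D$ for which $E$ is isomorphic, as a graded coalgebra over $D$, to some $D\an V$.
\end{itemize}

\begin{theorem}\label{thm:h}\hfill
\begin{itemize}
\item[a.] The category $\Cogc$ is a proper model category with weak equivalences $\Eq_h$, fibrations $\Fib$, and the split monomorphisms as cofibrations. Every object is cofibrant. The fibrant objects are, up to isomorphism, the bar constructions of $\ai$-algebras.
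\item[b.] The pair $(\Omega,B)$ is a Quillen equivalence with the Hurewicz structure on $\Alg$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:m}
Suppose that $\sC$ has a projective generator.
\begin{itemize}
\item[a.] The category $\Alg$ is a model category with the quasi-isomorphisms as weak equivalences and the split epimorphisms as fibrations. We call this the \emph{mixed structure}.
\item[b.] The category $\Cogc$ is a right proper model category with weak equivalences $\Eq$ and fibrations $\Fib$. A morphism $j$ is a cofibration if and only if $\Omega j$ is a mixed cofibration. The fibrant objects are those of Theorem \ref{thm:h}.
\item[c.] The pair $(\Omega,B)$ is a Quillen equivalence between these two structures.
\end{itemize}
\end{theorem}

Over a ring, Theorem \ref{thm:m}.{\it a} is an instance of \cite{Cole}. Over a field, fibrations were described in terms of cofree extensions by L.~Positselski \cite[\S9.3]{Pos}.

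The following consequence accounts for the role of h-projective complexes in \cite{COS}. Recall that a complex is \emph{h-projective} if every morphism from it to an acyclic complex is null-homotopic.

\begin{corollary}
Over a commutative ring, a coalgebra $C$ is cofibrant in Theorem \ref{thm:m} if and only if the complex $\Omega C$ is h-projective. The objects which are both fibrant and cofibrant are the bar constructions of the $\ai$-algebras with h-projective underlying complex.
\end{corollary}

\begin{proof}
Let $u:A\to\Omega C$ be a cofibrant replacement in the projective structure (see Section \ref{sec:proj}). The algebra $A$ is mixed cofibrant, and its underlying complex is h-projective \cite[Theorem 4.1]{SS}. So $\Omega C$ is h-projective if and only if $u$ is a chain equivalence. If it is, then $\Omega C$ is mixed cofibrant by Lemma \ref{lem:cof} below. The converse is Ken Brown's lemma, since the mixed and Hurewicz structures have the same trivial cofibrations. The last assertion follows from Corollary \ref{cor:key}.{\it c} below.
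\end{proof}

\subsection{Cofree extensions}

We need an explicit form of $D\an V$. It is the direct sum of the tensor products indexed by the nonempty words in the letters $D$ and $V$ in which no two letters $D$ are adjacent. The comultiplication is the sum of all ways of cutting a word in two, either between two letters, or through a letter $D$ by means of $\Delta_D$. This is coassociative. It is cocomplete because $D$ is and $\ts$ preserves colimits.

To check the universal property, write $p=\mathrm{pr}_D$ and $\pi=\mathrm{pr}_V$ for the projections on the one-letter words, and $\iota$ for the inclusion of $V$. Cutting through a letter $D$ produces two consecutive letters $D$. Hence the projection on a word $w=x_1\cdots x_r$ is
\begin{equation}\label{eq:pr}
\mathrm{pr}_w=(\mathrm{pr}_{x_1}\ts\dots\ts \mathrm{pr}_{x_r})\Delta^{(r)} .
\end{equation}
A coalgebra morphism $f:C\to D\an V$ therefore has components $(f_{x_1}\ts\dots\ts f_{x_r})\Delta^{(r)}$, where $f_D=pf$ and $f_V=\pi f$.

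Conversely, let $C$ be cocomplete, $g:C\to D$ a coalgebra morphism and $v\in\Hom^0(C,V)$. The same formula, with $f_D=g$ and $f_V=v$, defines a morphism $\an{g,v}:C\to D\an V$. Its compatibility with $\Delta$ on a summand $w\ts w'$ follows from coassociativity, together with $\Delta g=(g\ts g)\Delta$ when $w$ ends and $w'$ begins with $D$.

In the same way, the $(f,f)$-coderivations $R:C\to D\an V$ correspond to the pairs formed by a $(pf,pf)$-coderivation $pR$ and an arbitrary graded morphism $\pi R$ of the same degree. Their components are given by the Leibniz rule.

There are finitely many words of each length. So Lemma \ref{lem:filt} gives two estimates:
\begin{align}
\an{g,v+u}&\equiv\an{g,v}+\iota u \pmod{F^{n+1}} &&\text{if } u\in F^n,\label{eq:est1}\\
R&\equiv\iota\pi R \pmod{F^{n+1}} &&\text{if } pR=0 \text{ and } \pi R\in F^n.\label{eq:est2}
\end{align}
By \eqref{eq:pr} we also have $V=\ker p\cap\ker\Delta$. If $E=D\an V\to D$ is a cofree extension, then $V$ is thus a subcomplex of $E$. We call it the \emph{fibre}.

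\begin{lemma}\label{lem:stab}\hfill
\begin{itemize}
\item[a.] If $q$ is a split epimorphism of algebras, then $Bq\in\Fib$.
\item[b.] The class $\Fib$ is stable under composition and base change. Base change preserves the fibre.
\item[c.] The class $\Fib$ is stable under retracts.
\end{itemize}
\end{lemma}

\begin{proof}
Part {\it a} and stability under composition follow from $\Tc(V\oplus V')=\Tc V\times\Tc V'$.

{\it b.} Let $E=D\an V\to D$ be a cofree extension and $g:C\to D$ a morphism of $\Cogc$. Put $G=\an{gp,\pi}:C\an V\to E$. Let $d$ be the coderivation of $C\an V$ with $pd=d_Cp$ and $\pi d=\pi d_EG$. Comparing projections gives $Gd=d_EG$, and then $d^2=0$. For the same reason, a graded coalgebra morphism into $C\an V$ commutes with the differentials as soon as its composites with $p$ and $G$ do. So $(C\an V,d)$ is the fibre product, and $G$ is the identity on $V$.

{\it c.} Suppose that $E\to D$ is a retract of $D'\an V\to D'$. After base change along $D\to D'$, the graded coalgebra $E$ is the image of an idempotent $\epsilon$ of $D\an V$ over $D$. Let $\epsilon_1$ be its restriction to $V$, and put
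\[
\psi=\an{p,\ \epsilon_1\pi\epsilon+(1-\epsilon_1)(\pi-\pi\epsilon)} .
\]
Comparing projections gives $\psi\iota=\iota$ and $\psi\epsilon=\an{p,\epsilon_1\pi}\psi$.

Fix a morphism of cocomplete graded coalgebras $g:C\to D$, and write $\pi\psi\an{g,v}=v+N(v)$. By \eqref{eq:est1}, we have $N(v+u)-N(v)\in F^{n+1}$ for $u\in F^n$. Since the filtration is separated and complete, $v\mapsto v+N(v)$ is bijective. By the Yoneda lemma, $\psi$ is an automorphism. It identifies $E$ with $D\an{\operatorname{im}\epsilon_1}$ over $D$.
\end{proof}

\begin{lemma}\label{lem:lift}
A cofree extension with contractible fibre has the right lifting property against the split monomorphisms of $\Cogc$.
\end{lemma}

\begin{proof}
Let $p:E=D\an V\to D$ be the extension and let $h$ satisfy $d_Vh+hd_V=1$. Let $j:C\to C'$ be a split monomorphism, and let $f:C\to E$ and $g:C'\to D$ satisfy $pf=gj$. For $v\in\Hom^0(C',V)$, put
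\[
R(v)=d_E\an{g,v}-\an{g,v}d,\qquad \rho(v)=\pi R(v).
\]
Then $R(v)$ is a coderivation along $\an{g,v}$ with $pR(v)=0$. We must find $v$ with $vj=\pi f$ and $\rho(v)=0$. The first equation has a solution because $j$ is split.

Suppose that $vj=\pi f$ and that $\rho=\rho(v)$ lies in $F^n$. Apply $\pi$ to the identity $d_ER(v)+R(v)d=0$. By \eqref{eq:est2}, we obtain $d_V\rho+\rho d\in F^{n+1}$. By \eqref{eq:est1},
\[
\rho(v-h\rho)\equiv\rho-d_Vh\rho+h\rho d=h(d_V\rho+\rho d)\equiv0\pmod{F^{n+1}} .
\]
Moreover $\rho j=0$, since $\an{g,v}j=f$ commutes with the differentials. So $(v-h\rho)j=\pi f$.

Starting from $n=1$ and iterating, we get a convergent sequence. By Lemma \ref{lem:filt} and \eqref{eq:est1}, its limit solves both equations.
\end{proof}

\subsection{Key lemma}

\begin{lemma}\label{lem:key}
Let $p:E\to D$ be a cofree extension with fibre $V$. The inclusion $S^{-1}V\to\ker\Omega p$ is a chain equivalence.
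\end{lemma}

\begin{proof}
Identify $E$ with $D\an V$ and separate the tensor factors of $\Omega E=\Tr S^{-1}E$ by bars. Then $\Omega E$ is a direct sum indexed by \emph{barred words}. These are the nonempty words in $D$ and $V$ in which some of the gaps between letters carry a bar, subject to the rule that every gap between two letters $D$ does.

The kernel of $\Omega p$ is the sum over the barred words containing $V$. The inclusion of $S^{-1}V$ is split. Its cokernel $N$ is the sum over the barred words which contain $V$ and have at least two letters. We must show that $N$ is contractible.

In each such word, mark the leftmost gap adjacent to a letter $V$. Write $N=N_0\oplus N_1$, where the marked gap has no bar in $N_0$ and has a bar in $N_1$.

The differential is $d_1+d_2$. The part $d_1$ comes from $d_E$ and preserves the number of bars. Each term of $d_2$ either puts a bar in an empty gap or replaces a letter $D$ by $D|D$. Only one of these operations changes the state of the marked gap, namely putting a bar in it. So the component $\sigma:N_0\to N_1$ of $d_2$ matches the summands bijectively, by identities up to sign and suspension. It is invertible and adds one bar.

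Let $\delta:N_0\to N_1$ be the component of $d_1$. Then $\sigma^{-1}\delta$ lowers the number of bars, so $1+\sigma^{-1}\delta$ is invertible. Hence the component $\sigma+\delta:N_0\to N_1$ of the differential is invertible. It follows that $d$ is a monomorphism on $N_0$ and that $N=N_0\oplus dN_0$. So $N$ is contractible.
\end{proof}

\begin{corollary}\label{cor:key}\hfill
\begin{itemize}
\item[a.] A cofree extension lies in $\Eq_h$ (resp.\ $\Eq$) if and only if its fibre is contractible (resp.\ acyclic).
\item[b.] The classes $\Eq_h$ and $\Eq$ are stable under base change along cofree extensions.
\item[c.] For an $\ai$-algebra $A$, the inclusion $A\to\Omega BA$ is a chain equivalence. So, for an $\ai$-morphism $f$, the morphism $Bf$ lies in $\Eq_h$ (resp.\ $\Eq$) if and only if $f_1$ is a chain equivalence (resp.\ a quasi-isomorphism).
\item[d.] The counit $\Omega BA\to A$ is a chain equivalence, and the unit $C\to B\Omega C$ lies in $\Eq_h$.
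\end{itemize}
\end{corollary}

\begin{proof}
Part {\it a} holds because $\Omega p$ is a split epimorphism. A base change preserves the fibre, so it induces a chain equivalence on $\ker\Omega p$. The five lemma for triangles then gives {\it b}. Part {\it c} is the case $D=0$ of the lemma. For {\it d}, the counit is left inverse to the inclusion in {\it c}, and $\Omega\eta$ is right inverse to the counit of $\Omega C$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{lem:fact}
Let $f:C\to D$ be a morphism of $\Cogc$. Suppose that $\Omega f=qi$ in $\Alg$, where $i:\Omega C\to A$ is a split monomorphism and $q$ is a split epimorphism. Then $f=pj$, where $j:C\to P$ is a split monomorphism and $p\in\Fib$ is a base change of $Bq$. Moreover, there is a chain equivalence of algebras $r:\Omega P\to A$ with $r\,\Omega j=i$ and $qr=\Omega p$.
\end{lemma}

\begin{proof}
Put $P=D\times_{B\Omega D}BA$ and $j=(f,Bi\circ\eta)$. The second component of $j$ is a split monomorphism, hence so is $j$. The projection $p$ lies in $\Fib$ by Lemma \ref{lem:stab}. The projection $P\to BA$ lies in $\Eq_h$ by Corollary \ref{cor:key}, parts {\it b} and {\it d}. Its adjoint $r$ is therefore a chain equivalence. The two identities follow by adjunction.
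\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h}]
(CM1)--(CM3). The category is locally presentable. The class $\Eq_h$ has the two-out-of-three property. The three classes are stable under retracts, by Lemma \ref{lem:stab}.{\it c} in the case of $\Fib$.

(CM5) \emph{Factorization.} Apply Lemma \ref{lem:fact} to the two factorizations of Lemma \ref{lem:algfact}.

(CM4) \emph{Lifting.} Cofibrations lift against trivial fibrations by Corollary \ref{cor:key}.{\it a} and Lemma \ref{lem:lift}. Now consider a lifting problem for a trivial cofibration $j:C\to C'$ and a fibration $p$. After base change, we may assume that $j=pf$, and we seek a section $s$ of $p$ with $sj=f$. Factor $f=p'j'$, with $j'$ a trivial cofibration and $p'$ a fibration. Then $pp'$ is a trivial fibration. So it has a section $s'$ with $s'j=j'$, and we take $s=p's'$.

The descriptions of the cofibrant and fibrant objects are immediate, since $0\an V=\Tc V$. The structure is left proper because all objects are cofibrant, and right proper by Corollary \ref{cor:key}.{\it b}.

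The functor $B$ preserves fibrations and weak equivalences, by Lemma \ref{lem:stab}.{\it a} and Corollary \ref{cor:key}.{\it c}. By Corollary \ref{cor:key}.{\it d}, a morphism $C\to BA$ is a weak equivalence if and only if its adjoint is. This proves {\it b}.
\end{proof}

We turn to quasi-isomorphisms. A \emph{mixed cofibration} is a morphism of $\Alg$ with the left lifting property against the split epimorphisms which are quasi-isomorphisms. Hurewicz trivial cofibrations are mixed cofibrations, and mixed cofibrations are Hurewicz cofibrations. A Hurewicz cofibration $A_0\to A_1$ is a split monomorphism, because $A_0\to A_0[\xi]$ factors through it.

\begin{lemma}\label{lem:cof}
Let $i_1:A_0\to A_1$ be a mixed cofibration and $i_2:A_0\to A_2$ a Hurewicz cofibration. Suppose that there is a chain equivalence of algebras under $A_0$ between $A_1$ and $A_2$, in either direction. Then $i_2$ is a mixed cofibration.
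\end{lemma}

\begin{proof}
Both $A_1$ and $A_2$ are fibrant and cofibrant in the Hurewicz structure under $A_0$. So we may assume that the equivalence goes from $A_1$ to $A_2$. Factor it as $qi$, with $i$ a trivial cofibration and $q$ a trivial fibration of the Hurewicz structure. Then $i_2=q(ii_1)$ lifts against $q$. Hence it is a retract of the mixed cofibration $ii_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m}]
In both categories we keep the fibrations of a known model structure and enlarge its weak equivalences. We define the new cofibrations by the left lifting property against the new trivial fibrations.

The old trivial cofibrations are new trivial cofibrations. Conversely, factor a new trivial cofibration as an old trivial cofibration followed by a fibration. The fibration is a new trivial fibration, so the given morphism is a retract of the first factor. The trivial cofibrations are thus unchanged. To obtain a model structure, it only remains to factor every morphism as a new cofibration followed by a new trivial fibration.

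{\it a.} Let $G$ be a projective generator. Apply the small object argument to the morphisms $\Tr(S^nG)\to\Tr(\operatorname{cone}(1_{S^nG}))$, $n\in\Z$. The functor $\Hom(G,-)$ is exact and faithful. So the morphisms with the right lifting property against this set are the epimorphic quasi-isomorphisms. Every morphism is therefore a mixed cofibration followed by a quasi-isomorphism. We conclude by factoring the latter as a Hurewicz trivial cofibration followed by a split epimorphism.

{\it b.} We first identify the cofibrations. If $q$ is a split epimorphism and a quasi-isomorphism, then $Bq\in\Fib\cap\Eq$. Conversely, let $p\in\Fib\cap\Eq$. Write $\Omega p=qi$ as in Lemma \ref{lem:algfact}, with $i$ a chain equivalence. Then $q$ is a quasi-isomorphism. Lemma \ref{lem:fact} gives $p=p'j'$, where $j'$ is a trivial cofibration of Theorem \ref{thm:h} and $p'$ is a base change of $Bq$. So $p$ is a retract of $p'$. By adjunction, $j$ lifts against $\Fib\cap\Eq$ if and only if $\Omega j$ is a mixed cofibration.

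Now let $f$ be any morphism. By {\it a}, we have $\Omega f=qi$, with $i$ a mixed cofibration and $q$ a mixed trivial fibration. Lemma \ref{lem:fact} gives $f=pj$ with $p\in\Fib\cap\Eq$. By Theorem \ref{thm:h}, $\Omega j$ is a Hurewicz cofibration. Lemma \ref{lem:cof}, applied with $r$, shows that it is a mixed cofibration. This is the required factorization.

Right properness and part {\it c} follow from Corollary \ref{cor:key} as before.
\end{proof}

\section{Link with the projective structure}\label{sec:proj}

\subsection{The statement}

In this section the base is the category of modules over a commutative ring $k$. We give $\Alg$ its \emph{projective structure} \cite{Hin97,SS}. This is a combinatorial model structure whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. The identity functor is a left Quillen equivalence from it to the mixed structure. So, for every $k$, Theorem \ref{thm:m} connects it to $\Cogc$ by a zigzag of two Quillen equivalences. We ask when $(\Omega,B)$ alone suffices.

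The ring $k$ is \emph{absolutely flat} (or von Neumann regular) if $t\in(t^2)$ for all $t\in k$. Its localizations at maximal ideals are then fields.

\begin{theorem}\label{thm:proj}
The following are equivalent.
\begin{itemize}
\item[a.] The ring $k$ is absolutely flat.
\item[b.] The preimages under $\Omega$ of the cofibrations and of the weak equivalences define a model structure on $\Cogc$, and $(\Omega,B)$ is a Quillen equivalence for it.
\item[c.] There is a model structure on $\Cogc$, with weak equivalences $\Eq$, for which $(\Omega,B)$ is a Quillen adjunction.
\item[d.] There is a model structure on $\Cogc$, with any class of weak equivalences, for which $(\Omega,B)$ is a Quillen equivalence and $B\Tr(k^2)$ is cofibrant. Here $k^2$ lies in degree $0$.
\end{itemize}
\end{theorem}

We do not know whether the cofibrancy condition in {\it d} can be omitted.

\subsection{The obstruction}\label{sec:obs}

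Suppose that $k$ is not absolutely flat. Choose $t\notin(t^2)$, and put $\fa=(t)$ and $\kb=k/\fa$. Let $L$ be the complex $\fa\hookrightarrow k$, in degrees $-1$ and $0$. Put
\[
M_{01}=L,\qquad M_{12}=M_{23}=k,\qquad M_{34}=\kb,\qquad M_{ij}=M_{i,i+1}\ts\dots\ts M_{j-1,j}.
\]
Then $M=\bigoplus_{0\le i<j\le4}M_{ij}$ is a dg algebra of strictly upper triangular matrices, with product given by concatenation. Let $E_{ij}\in M_{ij}^0$ be the element $1\ts\dots\ts1$, and put $x=E_{01}+E_{34}$. Let $M\to\Mb=H^0M$ be the projection.

Recall the Massey product of three classes of degree $0$, represented by cycles $u,v,w$. It is the set of classes of $rw-us$, where $dr=uv$ and $ds=vw$. When nonempty, it is a coset of $H^{-1}w+uH^{-1}$. It is natural for morphisms in the homotopy category of algebras.

We have $H^{-1}M=H^{-1}M_{04}=\fa/\fa^2$, and this is annihilated by $H^0M$ on both sides. The product $x\cdot tE_{13}$ is the boundary of $t\in M_{03}^{-1}$, and $tE_{13}\cdot x=0$. Hence
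\begin{equation}\label{eq:massey}
\an{x,\,tE_{13},\,x}=\{t \bmod \fa^2\},\qquad\text{which does not contain } 0 .
\end{equation}

\begin{lemma}\label{lem:obs}
Let $X\in\Cogc$. Let $\alpha\in\Hom^1(X,\kb)$ and $\beta,\gamma\in\Hom^1(X,k)$ be cycles such that
\[
\alpha*\beta=0,\qquad\beta*\gamma=0,\qquad\gamma*\alpha=0 .
\]
Then $\bar\tau=\alpha x+\beta E_{12}+\gamma E_{23}$ is a twisting cochain $X\to\Mb$. For every morphism $Q\to X$ with $Q$ degreewise projective, the induced morphism $\Omega Q\to\Mb$ lifts to a morphism of dg algebras $\Omega Q\to M$.
\end{lemma}

\begin{proof}
The three hypotheses say that $\bar\tau*\bar\tau=0$, which gives the first assertion. For the second, we may pull back $\alpha,\beta,\gamma$ and assume $Q=X$.

The kernel $K$ of $L\to\kb$ is the complex $\fa\xrightarrow{1}\fa$. Let $h$ be its contracting homotopy. As $Q$ is degreewise projective, $\Hom(Q,L)\to\Hom(Q,\kb)$ is surjective. Its kernel $\Hom(Q,K)$ is acyclic. So $\alpha$ lifts to a cycle $\tilde\alpha\in\Hom^1(Q,L)$.

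The cycle $\tilde\alpha*\beta$ lifts $\alpha*\beta=0$, so it takes values in $K$. Put $\lambda=-h\circ(\tilde\alpha*\beta)$. Then $\partial\lambda+\tilde\alpha*\beta=0$. Since $h$ is $k$-linear and $\gamma$ takes values in $k$, we also have
\[
\lambda*\gamma=-h\circ(\tilde\alpha*\beta*\gamma)=0 .
\]
Let $\tau:Q\to M$ have entries $\tau_{01}=\tilde\alpha$, $\tau_{02}=\lambda$, $\tau_{12}=\beta$, $\tau_{23}=\gamma$, $\tau_{34}=\alpha$, and zero elsewhere. The entries of $\partial\tau+\tau*\tau$ in positions $02$, $03$, $13$, $24$ are
\[
\partial\lambda+\tilde\alpha*\beta,\qquad\lambda*\gamma,\qquad\beta*\gamma,\qquad\gamma*\alpha ,
\]
which all vanish. The entries $(i,i+1)$ vanish because the $\tau_{i,i+1}$ are cycles. The entries $14$ and $04$ have no nonzero term. So $\tau$ is a twisting cochain. It lifts $\bar\tau$ because $\lambda$ takes values in $K$.
\end{proof}

\begin{proposition}\label{prop:nores}
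Let $X=S(\kb\oplus k)$, with zero differential and zero comultiplication. There is no morphism $Q\to X$ in $\Eq$ with $Q$ degreewise projective.
\end{proposition}

\begin{proof}
The algebra $\Omega X=\Tr(\kb a\oplus kb)$ is concentrated in degree $0$. If $Q\to X$ lies in $\Eq$, then $H^*\Omega Q=\Omega X$. Since $ta=0$, the Massey product $\an{a,tb^2,a}$ is defined, and it equals $\{0\}$.

Let $\alpha$ and $\beta=\gamma$ be the two components of the desuspension $X\to\kb\oplus k$. If $Q$ is degreewise projective, Lemma \ref{lem:obs} gives a morphism $\Omega Q\to M$. On cohomology it sends $a$ to $x$ and $b$ to $E_{12}+E_{23}$, hence $b^2$ to $E_{13}$. This contradicts \eqref{eq:massey}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:proj}}

$a\Rightarrow b$. We apply Theorem \ref{thm:gkr}.{\it b} to $\Omega$. Let $p:E\to D$ have the right lifting property against every $j$ such that $\Omega j$ is a cofibration. Consider the map $v\mapsto(dv,\Omega p(v))$,
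\begin{equation}\label{eq:cell}
S^{-1}E\longrightarrow\big\{(z,y)\in\big(S^{-1}E\oplus(S^{-1}E)^{\ts2}\big)\times S^{-1}D\ \big|\ dz=0,\ \Omega p(z)=dy\big\},
\end{equation}
where $d$ is the cobar differential.

This map is surjective. Indeed, given a homogeneous pair $(z,y)$, adjoin to $\Omega E$ a free generator with differential $z$. The result is $\Omega E'$ for a cocomplete coalgebra $E'\supset E$, and $y$ defines an extension $E'\to D$ of $p$. Since $\Omega E\to\Omega E'$ is a cofibration, there is a retraction $E'\to E$ over $D$. The image of the new generator is a preimage of $(z,y)$.

The formation of \eqref{eq:cell} commutes with localization. So \eqref{eq:cell} is also surjective for the localization $p_{\mathfrak m}$ at a maximal ideal, which is a morphism of cocomplete coalgebras over the field $\kappa=k_{\mathfrak m}$. Consequently $p_{\mathfrak m}$ lifts against every inclusion $C\subset C\oplus\kappa c$ with $dc\in C$ and $\Delta c\in C\ts C$.

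Over a field, every proper inclusion $C\subset C'$ in $\Cogc$ contains such an extension. Take a homogeneous $c\notin C$ of minimal level in the primitive filtration of $C'$, and replace it by $dc$ if $dc\notin C$. By Zorn's lemma, $p_{\mathfrak m}$ lifts against all injections. By Theorem \ref{thm:h} over $\kappa$, the morphism $(\Omega p)_{\mathfrak m}$ is a quasi-isomorphism. This holds for all $\mathfrak m$, so $p\in\Eq$ and the model structure exists. The adjunction is a Quillen equivalence by Corollary \ref{cor:key}.{\it d}.

\medskip\noindent $b\Rightarrow c$ is clear.

\medskip\noindent $b\Rightarrow d$. The algebra $\Omega B\Tr(k^2)$ is freely generated by the tensors of monomials. The differential of such a generator involves only tensors with fewer factors. So this algebra is cofibrant.

\medskip For the remaining implications, note that if $\Omega$ is a left Quillen functor, then every cofibrant coalgebra $Q$ is degreewise projective. Indeed, $\Omega Q$ is a retract of an algebra which is freely generated by a set as a graded algebra, and $S^{-1}Q$ is its module of indecomposables.

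\medskip\noindent $c\Rightarrow a$. If $k$ were not absolutely flat, a cofibrant replacement of the coalgebra $X$ of Proposition \ref{prop:nores} would contradict that proposition.

\medskip\noindent $d\Rightarrow a$. Suppose that $k$ is not absolutely flat, and use the notation of Section \ref{sec:obs}. For $X\in\Cogc$, put $\cH(X)=H^*\Omega Q$, where $Q\to X$ is a cofibrant replacement. Together with its products and Massey products, this is a functor on the homotopy category. The Quillen equivalence identifies $\cH(BA)$ with $H^*A$, naturally in the algebra $A$. We construct a trivial cofibration along which a Massey product changes.

\smallskip\emph{The trivial cofibration.} Put $A=\Tr(kb\oplus kc)$ and $C=B\Tr(kb)\oplus B\Tr(kc)$. Each summand of $C$ is a retract of $BA$, so $C$ is cofibrant. The morphism $\Omega C\to A$ is the free product of two counits. It is thus a direct sum of tensor products of chain equivalences, and so a chain equivalence. Therefore its adjoint $C\to BA$ is a weak equivalence.

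Factor $C\to BA$ as a trivial cofibration $C\to Z$ followed by a trivial fibration $Z\to BA$. Since $BA$ is cofibrant, the latter has a section $s$. In the homotopy category, $s$ is inverse to $Z\to BA$. So the classes $b,c\in\cH(C)$ have the same images in $\cH(Z)$ as the classes $b,c\in\cH(BA)$ have under $s$.

Let $N=\kb a$, in degree $0$ and with zero product. Then $BN\oplus C\to BN\oplus Z$ is a trivial cofibration, being a pushout of $C\to Z$.

\smallskip\emph{The Massey product in the target.} Consider the two morphisms from $B(N\times\fa A)$ to $BN$ and to $BA$ induced by the projections. The second takes values in $\fa\cdot BA$, and $\fa$ annihilates $BN$. So their tensor products, in either order, vanish. Their sum is therefore a morphism of coalgebras, and we obtain
\[
B(N\times\fa A)\longrightarrow BN\oplus BA\xrightarrow{1\oplus s}BN\oplus Z .
\]
On $\cH$, it sends $a\in N$ to $a$, and $tbc\in\fa A$ to $t$ times the product of the classes $b$ and $c$. In $N\times\fa A$ we have $\an{a,tbc,a}=\{0\}$. Hence $0\in\an{a,tbc,a}$ in $\cH(BN\oplus Z)$, and so also in $\cH(BN\oplus C)$.

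\smallskip\emph{The Massey product in the source.} Put $X=BN\oplus B\Tr(kb)\oplus B\Tr(kc)$. Let $\alpha,\beta,\gamma$ be the coefficients of $a,b,c$ in the universal twisting cochains of the three summands. They are cycles, being twisting cochains with values in algebras with zero product. They are supported on different summands, so they satisfy the hypotheses of Lemma \ref{lem:obs}.

On the three summands, the morphism $X\to B\Mb$ defined by $\bar\tau$ is the bar construction of the algebra morphisms $a\mapsto x$, $b\mapsto E_{12}$ and $c\mapsto E_{23}$. For a cofibrant replacement $Q\to X$, the lemma thus gives a morphism $\Omega Q\to M$ which on cohomology sends $a$ to $x$ and $bc$ to $E_{13}$. Hence $0\in\an{x,tE_{13},x}$, contradicting \eqref{eq:massey}. \qed

\begin{remark}
Unlike \cite[1.3.1.2]{LH}, Theorem \ref{thm:m} does not make every object cofibrant. If $k$ is not absolutely flat, no model structure with weak equivalences $\Eq$ does, because $\Eq$ is not stable under coproducts. Indeed, give $L$ and $\kb$ the zero product. Then $BL\to B\kb$ lies in $\Eq$. The complex $\Omega(BL\oplus B\kb)$ is chain equivalent to the free product of $L$ and $\kb$, which has the direct summand $L\ts\kb$. So its $H^{-1}$ is nonzero, whereas $H^{-1}\Omega(B\kb\oplus B\kb)=0$.
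\end{remark}

\section{Units}\label{sec:unit}

We return to a general base $\sC$. The unit of an algebra need not be split, as $\Z/2$ over $\Z$ shows. We therefore use the form of the bar construction studied over a field by B.~Le Grignou \cite{LG}, which requires no splitting.

A \emph{curved coalgebra} is a cocomplete graded coalgebra $C$ with a coderivation $d$ of degree $1$ and a morphism $\theta:C\to e$ of degree $2$, such that
\[
\theta d=0,\qquad d^2=(\theta\ts1-1\ts\theta)\Delta .
\]
Morphisms commute strictly with $d$ and $\theta$. This category is locally presentable for the same reason as $\Cogc$. A twisting cochain from $C$ to a unital dg algebra $A$ is an element $\tau\in\Hom^1(C,A)$ with $\partial\tau+\tau*\tau=1_A\theta$.

Let $\Omega C$ be the unital tensor algebra on $S^{-1}C$, with the unique derivation for which the canonical morphism $\tau:C\to\Omega C$ satisfies this equation. Let $BA=\Tc(SA\oplus S^2e)$, with $\tau$ and $\theta$ given by the two projections. Give it the unique coderivation for which $\theta d=0$ and $\tau$ satisfies the equation. In both cases, the equation gives $\partial^2\tau=\tau*1_A\theta-1_A\theta*\tau$, which is the required identity for $d^2$ on generators or cogenerators. The functors $\Omega$ and $B$ both represent twisting cochains, so they are adjoint. The final curved coalgebra is $B0=\Tc S^2e$.

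\begin{theorem}
Theorems \ref{thm:h} and \ref{thm:m} hold for curved coalgebras and unital dg algebras, with the same definitions of all the classes of morphisms. The fibrant objects are now the curved coalgebras which, forgetting $d$, are isomorphic to some $\Tc(V\oplus S^2e)$ with $\theta$ given by the projection.
\end{theorem}

\begin{proof}
The algebras constructed in Lemma \ref{lem:algfact} are unital when $A_0$ and $A_1$ are, so the Hurewicz structure exists. Lemma \ref{lem:filt} and parts {\it a} and {\it c} of Lemma \ref{lem:stab} do not involve $d^2$. Four places need a change.

In Lemma \ref{lem:stab}.{\it b}, give $C\an V$ the curvature $\theta=\theta_Cp=\theta_EG$. The coderivations $d^2$ and $(\theta\ts1-1\ts\theta)\Delta$ agree after composition with $p$ and with $G$, so they are equal. The fibre is still a complex, since $d^2$ vanishes on $\ker\Delta$.

In Lemma \ref{lem:lift}, we have $\theta_E\an{g,v}=\theta_Dg=\theta_{C'}$ for every $v$. Hence $\an{g,v}$ commutes with $d^2$, and the identity $d_ER(v)+R(v)d=0$ still holds.

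In Lemma \ref{lem:key}, the graded object $\ker\Omega p$ is unchanged. The differential has a third part, induced by $\theta_E=\theta_Dp$. It vanishes on $S^{-1}V$ and lowers the number of bars. We include it in $d_1$. Then $\sigma^{-1}\delta$ still lowers the number of bars.

In Corollary \ref{cor:key}, parts {\it c} and {\it d} are needed only for dg algebras. Apply Lemma \ref{lem:key} to $BA\to B0$, whose fibre is $SA$. The unit of $\Omega B0$ is, up to sign, the boundary of the generator $S^{-1}S^2e$. Multiplication by this generator therefore contracts $\Omega B0$. So $A\to\Omega BA$ is a chain equivalence, and part {\it d} follows as before.

The proofs of the two theorems use only these statements. They apply as written, with the unital tensor algebra in the small object argument.
\end{proof}

For a set $\mathbb O$ and a commutative ring $k$, take for $\sC$ the category of $k$-linear quivers on $\mathbb O$, as in \cite[Chapter 5]{LH}. The theorem then gives a bar--cobar Quillen equivalence for the dg categories over $k$ with object set $\mathbb O$.

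\begin{thebibliography}{HKRS}

\bibitem[AR]{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem[COS]{COS} A.~Canonaco, M.~Ornaghi and P.~Stellari, \emph{Localizations of the categories of $A_\infty$ categories and internal Homs over a ring}, arXiv:2404.06610.

\bibitem[CH]{CH} J.~D.~Christensen and M.~Hovey, \emph{Quillen model structures for relative homological algebra}, Math. Proc. Cambridge Philos. Soc. 133 (2002).

\bibitem[Col]{Cole} M.~Cole, \emph{Mixing model structures}, Topology Appl. 153 (2006).

\bibitem[GKR]{GKR} R.~Garner, M.~K\k{e}dziorek and E.~Riehl, \emph{Lifting accessible model structures}, J. Topol. 13 (2020), arXiv:1802.09889.

\bibitem[HKRS]{HKRS} K.~Hess, M.~K\k{e}dziorek, E.~Riehl and B.~Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. 10 (2017), arXiv:1509.08154.

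\bibitem[Hi97]{Hin97} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997).

\bibitem[Hi01]{Hin01} V.~Hinich, \emph{DG coalgebras as formal stacks}, J. Pure Appl. Algebra 162 (2001), 209--250.

\bibitem[HL]{HL} J.~Holstein and A.~Lazarev, \emph{Categorical Koszul duality}, Adv. Math. 409 (2022), arXiv:2006.01705.

\bibitem[HMS]{HMS} D.~Husemoller, J.~C.~Moore and J.~Stasheff, \emph{Differential homological algebra and homogeneous spaces}, J. Pure Appl. Algebra 5 (1974).

\bibitem[Kel]{Kel} J.~Kelly, \emph{Koszul duality in exact categories}, arXiv:1905.10102.

\bibitem[LG]{LG} B.~Le Grignou, \emph{Homotopy theory of unital algebras}, Algebr. Geom. Topol. 19 (2019), arXiv:1612.02254.

\bibitem[LGR]{LGRL} B.~Le Grignou and V.~Roca i Lucio, \emph{Homotopical operadic calculus in positive characteristic}, arXiv:2310.13095.

\bibitem[LH]{LH} K.~Lef\`evre-Hasegawa, \emph{Sur les $\ai$-cat\'egories}, thesis, Universit\'e Paris 7, 2003, arXiv:math/0310337.

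\bibitem[Pos]{Pos} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011), arXiv:0905.2621.

\bibitem[SS]{SS} S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. 80 (2000).

\bibitem[Val]{Val} B.~Vallette, \emph{Homotopy theory of homotopy algebras}, Ann. Inst. Fourier 70 (2020), arXiv:1411.5533.

\end{thebibliography}

\end{document}
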